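\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Fer}{Fer}
\DeclareMathOperator{\lev}{lev}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\q}{{\bf q}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Fertilitopes via Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

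\begin{abstract}
The valid compositions of a permutation index the terms in a formula for its number of preimages under West's stack-sorting map. Defant proved that they are the lattice points of a polytope and that the nonempty polytopes obtained in this way are exactly the integral binary nestohedra. We give a short, self-contained proof of both theorems. The idea is to treat simultaneously all of the permutations obtained from a given one by appending an increasing tail. The resulting set of compositions is built from $\{1,2,3,\ldots\}$ by taking Cartesian products and deleting lowest layers, and these two operations mirror the two that generate the integral binary nestohedra. The same induction lets us read defining inequalities and a Minkowski decomposition directly from the permutation.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The \dfn{stack-sorting map} $s$ originated in West's thesis \cite{West} as a deterministic form of a sorting procedure of Knuth \cite{Knuth}. It fixes the empty word, and it satisfies $s(LmR)=s(L)s(R)m$ whenever $LmR$ is a word of distinct positive integers with largest entry $m$. For instance, $s(35241)=s(3)\,s(241)\,5=32145$. The number $|s^{-1}(\pi)|$ is the \dfn{fertility} of $\pi$. Bousquet-M\'elou \cite{Bousquet} showed how to decide whether it is positive, and Defant \cite{Postorder, Troupes} expressed it as a sum of products of Catalan numbers over a set $\V(\pi)$ of integer vectors called the \emph{valid compositions} of $\pi$. These vectors come from diagrams called \emph{valid hook configurations}, which also govern the conversion of free cumulants into classical cumulants \cite{Troupes}.

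In \cite{Fertilitopes}, Defant named the convex hull of $\V(\pi)$ the \dfn{fertilitope} of $\pi$ and proved two theorems about it. The first says that $\V(\pi)$ contains every lattice point of the fertilitope. The second says that the nonempty fertilitopes are exactly the \emph{integral binary nestohedra}, which are Minkowski sums of coordinate simplices indexed by intervals that are pairwise nested or disjoint. We restate these results as Theorems~\ref{Thm:Main1} and~\ref{Thm:Main2}. The purpose of this article is to give a much shorter proof of them.

\medskip
The only earlier proof that we know is the original one. Its core is the identity
\begin{equation}\label{Eq:Old}
\V(\sigma m)=\V(\sigma)+\{e_1,\ldots,e_r\},
\end{equation}
where $\V(\sigma)\subseteq\Z^r$ is nonempty and $m$ exceeds every entry of $\sigma$ \cite[Lemmas~3.5 and~3.7]{Fertilitopes}. Each of the two inclusions needs its own induction with two cases, and one of them involves rebuilding a configuration from a distinguished \emph{canonical hook configuration}. A further induction then combines \eqref{Eq:Old} with the canonical configuration and with Postnikov's description of the lattice points in a Minkowski sum of simplices \cite{Postnikov}.

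We avoid all of these steps by changing the object of the induction. Let $\U(\pi)$ be the set of all vectors that become valid compositions after some number of new largest entries are appended to $\pi$. This set is informative even when $\V(\pi)$ is empty. Appending a largest entry merely truncates $\U(\pi)$, by definition. Cutting a permutation just after its largest entry factors $\U(\pi)$ as a Cartesian product (Lemma~\ref{Lem:Product}). Both theorems follow from these two facts, and \eqref{Eq:Old} drops out along the way. No outside result is needed.

\medskip
Several ingredients are due to Defant, although we prove everything that we use. The bijection behind Lemma~\ref{Lem:Product} is a case of his splitting map \cite[Proposition~3.4]{Fertilitopes}, a relative of his Decomposition Lemma \cite{Counting}. In \cite[Section~4]{Counting}, he sums that lemma over tail lengths to obtain a product of generating functions; our set $\U(\pi)$ is a set-valued counterpart of that device. The recursive description of integral binary nestohedra is noted in \cite[Remark~2.12]{Fertilitopes}, and the permutations with which we realize these polytopes are those of \cite[Lemma~3.9]{Fertilitopes}. His recent article \cite{LogConcavity}, which quotes the two theorems from \cite{Fertilitopes}, is related in spirit: it finds a laminar matroid in each nonempty fiber of $s$ and uses a recurrence that tracks unfinished edges of a matching. What is new here is the observation that passing to $\U(\pi)$ removes the difficult part of the original proof.

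\subsection{Outline}
Section~\ref{Sec:Prelim} defines valid compositions and binary nestohedra. Section~\ref{Sec:Main} proves the two theorems. Section~\ref{Sec:Explicit} extracts explicit descriptions of fertilitopes from the proof, and Section~\ref{Sec:Questions} poses a question.

\subsection{Terminology and Notation}
For us, a \dfn{permutation} of size $n\geq 1$ is a word $\pi=\pi_1\cdots\pi_n$ of distinct positive integers. Juxtaposition denotes concatenation. An entry $\pi_i$ with $i<n$ and $\pi_i>\pi_{i+1}$ is a \dfn{descent top}. We write $\des(\pi)$ for the number of descent tops, and we put
\[w(\pi)=n-\des(\pi).\]
Let $[r]=\{1,\ldots,r\}$, let $e_1,\ldots,e_r$ be the standard basis of $\R^r$, and let $|\q|$ be the sum of the coordinates of a vector $\q$. For nonempty $I\subseteq[r]$, put $E_I=\{e_i:i\in I\}$ and $\Delta_I=\conv(E_I)$. Sums of sets are Minkowski sums.

\section{Preliminaries}\label{Sec:Prelim}

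\subsection{Valid Hook Configurations and Valid Compositions}
We identify each entry $\pi_i$ with the point $(i,\pi_i)$. If $i<j$ and $\pi_i<\pi_j$, the \dfn{hook} that \dfn{starts} at $\pi_i$ and \dfn{ends} at $\pi_j$ is the path going up from $(i,\pi_i)$ to $(i,\pi_j)$ and then right to $(j,\pi_j)$. We say that it \dfn{covers} the entries $\pi_{i+1},\ldots,\pi_{j-1}$.

\begin{definition}[{\cite[Definition~2.1]{Fertilitopes}}]
A \dfn{valid hook configuration} of $\pi$ consists of one hook starting at each descent top, chosen so that no entry lies directly above a hook and so that two hooks meet only at an entry where one ends and the other starts.
\end{definition}

The two geometric requirements amount to the following.
\begin{itemize}
\item[(H1)] The end of each hook is larger than every entry that the hook covers.
\item[(H2)] A hook that covers the start of another hook also covers its end.
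\end{itemize}
Indeed, (H1) restates the first requirement. Assume it, and consider hooks from $\pi_i$ to $\pi_j$ and from $\pi_{i'}$ to $\pi_{j'}$, where $i<i'$. If $j\leq i'$, they can meet only in the permitted way. If $i'<j'<j$, the second lies strictly below the first. If $i'<j\leq j'$, they meet at the forbidden point $(i',\pi_j)$.

Give distinct colors to the hooks and to a \dfn{sky} above them. The ends of the hooks, which are distinct by (H2), stay uncolored. Every other entry takes the color of the lowest hook that covers it, or that of the sky if there is no such hook. By (H1) and (H2), the hooks covering an entry are nested, and the lowest is the innermost. Now list the sizes of the color classes, beginning with the sky and then taking the hooks in the left-to-right order of their starts. The resulting vector $\q\in\Z^{\des(\pi)+1}$ satisfies $|\q|=w(\pi)$ and is called a \dfn{valid composition} of $\pi$. Let $\V(\pi)$ be the set of these vectors, and let $\Fer_\pi=\conv(\V(\pi))$.

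The set $\V(\pi)$ depends only on the relative order of the entries of $\pi$. An increasing permutation of size $n$ has only the empty configuration, so its only valid composition is $(n)$.

\subsection{Binary Nestohedra}
A \dfn{binary building set} on $[r]$ is a family $\mathcal B$ of nonempty intervals of $[r]$ that includes all singletons and whose members are pairwise nested or disjoint. A \dfn{binary nestohedron} is a polytope $\sum_{I\in\mathcal B}y_I\Delta_I$, where $\mathcal B$ is such a family and the $y_I$ are positive real numbers. It is \dfn{integral} if its vertices are lattice points.

For $A\subseteq\Z^r$, define
\[A^+=A+\{e_1,\ldots,e_r\}\quad\text{and}\quad A^\uparrow=A+\Z_{\geq0}^r.\]
Let $\C$ be the smallest collection of sets that has $\{(1)\}$ as a member and is closed under the operations $A\mapsto A^+$ and $(A,B)\mapsto A\times B$. The points of a set $A\in\C$ have a common coordinate sum, which we denote by $\lev(A)$. Hence, $A$ is the lowest layer of $A^\uparrow$, and $A^+$ is the next layer. Moreover,
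\begin{equation}\label{Eq:Up}
A^\uparrow\times B^\uparrow=(A\times B)^\uparrow\quad\text{and}\quad\{\q\in A^\uparrow:|\q|>\lev(A)\}=(A^+)^\uparrow.
\end{equation}

\begin{lemma}\label{Lem:Nest}
The integral binary nestohedra are exactly the convex hulls of the sets in $\C$.
\end{lemma}

\begin{proof}
The minimum of $\sum_{i\in I}x_i$ on $\sum_{J\in\mathcal B}y_J\Delta_J$ is $\sum_{J\subseteq I}y_J$, and it is attained at a vertex. If the polytope is integral, then induction on $|I|$ shows that every $y_I$ is an integer. Since convex hulls commute with Minkowski sums, the integral binary nestohedra are therefore exactly the convex hulls of the sets $E(\M)=\sum_{I\in\M}E_I$, where $\M$ is a finite multiset whose underlying set is a binary building set.

It remains to see that the sets $E(\M)$ are the members of $\C$. We have $E(\{\{1\}\})=\{(1)\}$. Adding a copy of $[r]$ to $\M$ turns $E(\M)$ into $E(\M)^+$, and placing two multisets side by side on consecutive intervals gives the Cartesian product. Every $\M\neq\{\{1\}\}$ arises from smaller multisets of the same kind in one of these ways. If $[r]\in\M$, remove one copy of it. Otherwise, let $[a]$ be the largest member containing $1$; then $a<r$, and every member lies in $[a]$ or in $[r]\setminus[a]$.
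\end{proof}

\section{Tails and the Structure of Fertilitopes}\label{Sec:Main}

Here are the two results, which are Theorems~3.1 and~3.2 of \cite{Fertilitopes}.

\begin{theorem}\label{Thm:Main1}
Every permutation $\pi$ satisfies $\V(\pi)=\Fer_\pi\cap\,\Z^{\des(\pi)+1}$.
\end{theorem}

\begin{theorem}\label{Thm:Main2}
The nonempty fertilitopes are exactly the integral binary nestohedra.
\end{theorem}

A \dfn{tail} for $\pi$ is a possibly empty increasing word whose entries exceed all of the entries of $\pi$. Define
\[\U(\pi)=\bigcup_\alpha\V(\pi\alpha)\subseteq\Z^{\des(\pi)+1},\]
where $\alpha$ runs over the tails for $\pi$. For example, $\V(21)=\emptyset$, $\V(213)=\{(1,1)\}$, and $\V(2134)=\{(1,2),(2,1)\}$ are the first few layers of $\U(21)=\Z_{>0}^2$.

The set $\V(\pi\alpha)$ depends only on $\pi$ and the length of $\alpha$, and each additional entry of $\alpha$ increases $w(\pi\alpha)$ by $1$. Thus, for every tail $\alpha$, including the empty one,
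\begin{equation}\label{Eq:Layer}
\V(\pi\alpha)=\{\q\in\U(\pi):|\q|=w(\pi\alpha)\}.
\end{equation}
Taking the union over nonempty tails, we see that if $m$ exceeds every entry of a permutation $\sigma$, then
\begin{equation}\label{Eq:Truncate}
\U(\sigma m)=\{\q\in\U(\sigma):|\q|>w(\sigma)\}.
\end{equation}
The next lemma handles permutations that do not end in their largest entry.

\begin{lemma}\label{Lem:Product}
Suppose that $\sigma$ and $\tau$ are nonempty and that the largest entry of the permutation $\sigma\tau$ is the last entry of $\sigma$. Then
\[\U(\sigma\tau)=\U(\sigma)\times\U(\tau).\]
\end{lemma}

\begin{proof}
Let $m$ be the last entry of $\sigma$, and let $\alpha$ be a tail for $\sigma\tau$. From left to right, the descent tops of $\sigma\tau\alpha$ are those of $\sigma$, then $m$, and then those of $\tau$. A hook starting at $m$ must end in $\alpha$. Fix an entry $x$ of $\alpha$, write $\alpha=\beta x\gamma$, and let $H$ be the hook from $m$ to $x$ in
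\[\sigma\tau\alpha=\sigma\,\underbrace{\tau\,\beta}_{\text{covered by }H}\,x\,\gamma.\]

Consider a valid hook configuration containing $H$. By (H2), a hook that starts in $\tau$ ends in $\tau\beta$. A hook that starts to the left of $m$ either ends in $\sigma$ or covers $m$; in the latter case, it covers $x$ and so ends in $\gamma$. Conditions (H1) and (H2) pass to subwords, so the hooks other than $H$ form a valid hook configuration $\mathcal H_1$ of $\sigma\gamma$ and a valid hook configuration $\mathcal H_2$ of $\tau\beta$.

Conversely, take any valid hook configurations $\mathcal H_1$ of $\sigma\gamma$ and $\mathcal H_2$ of $\tau\beta$, and draw them on $\sigma\tau\alpha$ together with $H$. The only hooks of $\mathcal H_1\cup\mathcal H_2$ that now cover additional entries are those going from $\sigma$ to $\gamma$. The additional entries are those of $\tau\beta x$, which are smaller than the entries of $\gamma$. Since $H$ also satisfies (H1), that condition holds. So does (H2), because $H$ and the hooks of $\mathcal H_2$ cover only entries of $\tau\beta$, while a hook of $\mathcal H_1$ covers either all or none of $m\tau\beta x$.

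In the combined configuration, $x$ is uncolored, and $\sigma\gamma$ is colored as it is by $\mathcal H_1$. The word $\tau\beta$ is colored as it is by $\mathcal H_2$, with $H$ taking the place of the sky. The resulting composition is therefore that of $\mathcal H_1$ followed by that of $\mathcal H_2$. This proves that
\[\V(\sigma\tau\alpha)=\bigcup_{\alpha=\beta x\gamma}\V(\sigma\gamma)\times\V(\tau\beta).\]
Here, $\gamma$ is a tail for $\sigma$, and $\beta$ is a tail for $\tau$. As $\alpha$ and $x$ vary, their lengths take all pairs of nonnegative integer values, and the lemma follows.
\end{proof}

Every permutation of size at least $2$ is of the form $\sigma m$ in \eqref{Eq:Truncate} or of the form $\sigma\tau$ in Lemma~\ref{Lem:Product}. A permutation $\pi$ of size $1$ has $\U(\pi)=\Z_{>0}$. We thus have a complete recursion for $\U$, and we will make no further use of colorings.

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}]
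Call a set \emph{saturated} if it consists of all lattice points of some convex set. The set $\Z_{>0}$ is saturated, and this property is preserved by Cartesian products and by intersections with half-spaces and hyperplanes. By the recursion, $\U(\pi)$ is saturated; by \eqref{Eq:Layer}, so is $\V(\pi)$. A saturated set contains every lattice point of its convex hull.
\end{proof}

\begin{proposition}\label{Prop:Up}
For each permutation $\pi$, there is a set $A_\pi\in\C$ such that $\U(\pi)=A_\pi^\uparrow$. If $\V(\pi)$ is nonempty, then $\V(\pi)=A_\pi$.
\end{proposition}

\begin{proof}
The second statement follows from the first, since a nonempty $\V(\pi)$ is the lowest layer of $\U(\pi)$. We prove both by induction on the size of $\pi$. In size $1$, take $A_\pi=\{(1)\}$. If $\pi=\sigma\tau$ as in Lemma~\ref{Lem:Product}, then \eqref{Eq:Up} allows us to take $A_\pi=A_\sigma\times A_\tau$. If $\pi=\sigma m$ as in \eqref{Eq:Truncate}, then $\U(\pi)=\U(\sigma)\setminus\V(\sigma)$. When $\V(\sigma)$ is empty, take $A_\pi=A_\sigma$. Otherwise, $\V(\sigma)=A_\sigma$, and \eqref{Eq:Up} allows us to take $A_\pi=A_\sigma^+$.
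\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}]
By Lemma~\ref{Lem:Nest}, it suffices to show that the nonempty sets $\V(\pi)$ are exactly the members of $\C$. Proposition~\ref{Prop:Up} shows that they all belong to $\C$. Since $\V(1)=\{(1)\}$, we only need to check that they are closed under the two operations.

Suppose $A=\V(\sigma)$ and $B=\V(\tau)$ are nonempty. Then $\U(\sigma)=A^\uparrow$ and $\U(\tau)=B^\uparrow$ by Proposition~\ref{Prop:Up}. Shift the entries of $\sigma$ so that they exceed those of $\tau$, and let $m$ be larger still. By \eqref{Eq:Layer},
\[\V(\sigma m)=\{\q\in A^\uparrow:|\q|=\lev(A)+1\}=A^+.\]
Next, $\sigma$ ends in its largest entry, since otherwise that entry would be a descent top at which no hook can start. Hence, Lemma~\ref{Lem:Product} applies to $\sigma\tau$. Because $w(\sigma\tau m)=w(\sigma)+w(\tau)$, equation \eqref{Eq:Layer} gives
\[\V(\sigma\tau m)=\{\q\in A^\uparrow\times B^\uparrow:|\q|=\lev(A)+\lev(B)\}=A\times B.\qedhere\]
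\end{proof}

\section{Inequalities and Minkowski Summands}\label{Sec:Explicit}

Defant finds the Minkowski summands of $\Fer_\pi$ by contracting edges in Bousquet-M\'elou's canonical tree \cite[Section~4]{Fertilitopes}. Unwinding our recursion gives the summands, as well as a system of inequalities, without any trees.

Let $\pi$ have size $n$, and number its maximal increasing runs $1,\ldots,r$ from left to right, so that $r=\des(\pi)+1$. For $j\in[n]$, let $L_j$ be the longest block of consecutive entries immediately to the left of $\pi_j$ that are all smaller than $\pi_j$. Let $I_j\subseteq[r]$ be the set of runs that meet the block $L_j\pi_j$. Call $j$ \dfn{active} if $L_j$ is the empty word or $\V(L_j)\neq\emptyset$.

\begin{corollary}
We have
\[\V(\pi)=\Big\{\q\in\Z^r:|\q|=w(\pi)\text{ and }\sum_{i\in I_j}q_i\geq w(L_j\pi_j)\text{ for all }j\in[n]\Big\}.\]
If this set is nonempty, then $\V(\pi)=\sum_jE_{I_j}$ and $\Fer_\pi=\sum_j\Delta_{I_j}$, where $j$ runs over the active indices.
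\end{corollary}

\begin{proof}
By \eqref{Eq:Layer} and Proposition~\ref{Prop:Up}, it suffices to show that the $n$ inequalities define $\U(\pi)$ in $\Z^r$ and that $A_\pi$ is the sum of the sets $E_{I_j}$ over active $j$. Both claims are clear when $n=1$, and we use induction on $n$.

Suppose $\pi=\sigma\tau$ as in Lemma~\ref{Lem:Product}. Each block $L_j\pi_j$ lies in $\sigma$ or in $\tau$ and can be computed within that word, and the runs of $\pi$ are those of $\sigma$ followed by those of $\tau$. Both descriptions therefore factor as Cartesian products, as required.

Suppose $\pi=\sigma m$ as in \eqref{Eq:Truncate}. The data for $j<n$ agree with those of $\sigma$, while $L_n=\sigma$ and $I_n=[r]$. The one new inequality is the one in \eqref{Eq:Truncate}. The summand $E_{[r]}$ is added exactly when $\V(\sigma)\neq\emptyset$, as in the proof of Proposition~\ref{Prop:Up}.
\end{proof}

In particular, a nonempty $\V(\pi)$ is a Minkowski sum of sets of standard basis vectors. This recovers Defant's result that it is a transversal discrete polymatroid in the sense of Herzog and Hibi \cite{Herzog}.

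\begin{example}
Let $\pi=2135467$, whose runs are $2$, $135$, and $467$. The blocks $L_j\pi_j$ are $2$, $1$, $213$, $2135$, $4$, $213546$, and $2135467$. The constraints reduce to $q_1,q_2,q_3\geq1$, $q_1+q_2\geq3$, and $|\q|=5$, so
\[\V(\pi)=\{(3,1,1),(2,2,1),(1,3,1),(2,1,2),(1,2,2)\}.\]
The active indices are $1,2,4,5,7$, so $\Fer_\pi=\Delta_{\{1\}}+\Delta_{\{2\}}+\Delta_{\{1,2\}}+\Delta_{\{3\}}+\Delta_{\{1,2,3\}}$.
\end{example}

\section{A Further Question}\label{Sec:Questions}

Defant conjectured in \cite{Counting} that the descent polynomial of each fiber $s^{-1}(\pi)$ is real-rooted, and he proved in \cite{LogConcavity} that it is log-concave. Our proof suggests studying these polynomials for all tails at once.

\begin{question}
Is there a property of the sequence of descent polynomials of the fibers $s^{-1}(\pi\alpha)$, indexed by the length of the tail $\alpha$, that implies real-rootedness and can be proven using the recursion of Section~\ref{Sec:Main}?
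\end{question}

\end{document}
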